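# Three-Wave Forced Hasegawa–Wakatani Model: Lorenz Chaos and Transport Bounds with Zonal Flows

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically a triad of Hasegawa–Wakatani modes whose background density gradient is fed by a source $P$ and eroded by the particle flux. Recent simulations attributed the chaos of this model to the linear drive of its long-wavelength mode, and the regularity of zonal triads to the absence of that drive. We prove that the drive is not necessary. For any positive viscosity and diffusivity, both zonal and slightly tilted triads have positive topological entropy on open sets of the remaining parameters. This occurs at large adiabaticity, with $P$ arbitrarily close, in relative terms, to its threshold $P_c$ and with two of the three modes linearly damped at all times. For tilted triads, and for zonal triads with weak viscosity, an open set of orbits is trapped near a Lorenz attractor. We also prove an exact form of the regulating role of zonal flows. For equal viscosity and diffusivity, in a class of networks of any size that includes the zonal triad simulated earlier, the linear threshold is also the global nonlinear threshold. Above it the mean flux never exceeds $P-P_c$. This bound is attained, and any sustained zonal activity lowers the flux below it.

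## I. Introduction

Transport at the edge of magnetically confined plasmas is largely governed by drift waves and by the zonal flows that they generate [1,2]. The Hasegawa–Wakatani (HW) equations [3], with the resistive coupling removed from the zonal components [4], are a minimal description of both. A basic question is what exactly the zonal flows restrict: the irregularity of the motion, the transport, or both.

Truncations to a few Fourier modes make this question tractable. Chaos was found numerically in three-wave systems with prescribed growth and damping rates [5,6]. Phase locking was observed in HW triads [7], and larger truncations reproduce the transition to zonal-flow dominated states [8].

Haerter, Viana and Caldas [9] recently coupled an HW triad to a self-consistent gradient. In their simulations, aperiodic motion filled 31% of the parameter plane for a non-zonal triad and less than 1% for a zonal one. They concluded that chaos is triggered by the linear drive of the long-wavelength mode, so that a zonal mode, which cannot be driven, protects the triad structurally. Their evidence is numerical and concerns two geometries, and they left networks of triads as an open problem. We know of no proof of chaos for this model.

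Tools for such a proof come from the Lorenz equations. Weakly dissipative dispersive instabilities are known to lead to their complex form [10], and Clerc, Coullet and Tirapegui predicted chaos in such systems from a homoclinic condition [11]. Ovsyannikov and Turaev [12], following Shilnikov and Robinson [13], proved that a perturbed Duffing oscillator with one relaxing variable has a Lorenz attractor. We use their strategy for a system with two relaxing variables.

In this work we derive that system from the HW triad, with control of the remainder. Our main finding is that zonal and non-zonal triads both become chaotic through the same homoclinic bifurcation, while the long-wavelength mode remains linearly damped. The absence of drive therefore cannot by itself exclude chaos. We also prove a sharp bound on the flux, valid for networks of any size, which shows what zonal modes do guarantee.

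Section II presents the model and the flux bound, and Section III states the theorems that we quote. Section IV reduces the triad at large adiabaticity, and Section V evaluates the result for the two geometries. Section VI proves the existence of chaos, and Section VII gives the conclusions.

## II. Model

### A. Triad equations

Let $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$, $K_j=|\mathbf k_j|^2$ and $V=(\mathbf k_1\times\mathbf k_2)\cdot\hat z\ne0$. We set $\chi_j=0$ for a zonal mode ($k_{jy}=0$) and $\chi_j=1$ otherwise, in which case we call the mode a wave. With $(j,l,m)$ a cyclic permutation of $(1,2,3)$, the model of Ref. [9] is

$$
\begin{aligned}
K_j\dot\phi_j&=\chi_jC(n_j-\phi_j)-\nu K_j^2\phi_j+V(K_m-K_l)\phi_l^*\phi_m^*,\\
\dot n_j&=\chi_jC(\phi_j-n_j)-DK_jn_j-iSk_{jy}\phi_j+V(\phi_l^*n_m^*-\phi_m^*n_l^*),\\
\dot S&=P-\lambda S-\Gamma,\qquad \Gamma=-2\sum_jk_{jy}\,\mathrm{Im}(\phi_j^*n_j).
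\end{aligned}\tag{1}
$$

Here $\phi_j$ and $n_j$ are the potential and density amplitudes, $S$ is the gradient and $\Gamma$ is the flux. The adiabaticity $C$, the viscosity $\nu$, the diffusivity $D$, the relaxation rate $\lambda$ and the source $P$ are positive. The equations are invariant under rotations of the three mode phases by angles that sum to zero. Words such as "periodic" always refer to the phase-invariant variables.

A wave is linearly unstable when $S$ exceeds [9]

$$
S_c(\mathbf k)=\frac{C(1+K)+(\nu+D)K^2}{C|k_y|}\sqrt{G(K)},\qquad G(K)=CD+\nu CK+\nu DK^2. \tag{2}
$$

We write $S_c=S_c(\mathbf k_1)$, $P_c=\lambda S_c$ and $S_0=P/\lambda$. For $P>P_c$ there is an exact single-mode state, in which only mode 1 is excited, $S=S_c$ and $\Gamma=P-P_c$.

### B. Nonlinear stability and flux bound

In this subsection $D=\nu$, and we allow any finite Galerkin truncation, with one term in each sum for every pair $\pm\mathbf k$. The zonal modes are arbitrary. We assume that one wave has $K_1\ge1$ and that every wave satisfies

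$$
K\ge K_1,\qquad k_y^2/K\le k_{1y}^2/K_1. \tag{3}
$$

This holds for the zonal triad of Ref. [9], which has $\mathbf k_1=(0,1.125)$ and $\mathbf k_3=(0.5,0)$. It also holds for every network containing $\mathbf k_1$ in the lattice generated by these two vectors.

We use the energy method with coupling parameters and a shifted background [14]. The advective terms conserve the sums of $|n|^2$, $K\,\mathrm{Re}(n^*\phi)$, $K|\phi|^2$ and $K^2|\phi|^2$. They therefore conserve $Q=\sum Q_{\mathbf k}$, where

$$
Q_{\mathbf k}=|\psi|^2+K(h+h_*)|\phi|^2,\qquad \psi=n+\xi K\phi,\qquad h(K)=(1-\xi)(1+\xi K).
$$

We choose $\xi=(K_1-1)/(2K_1)$ and $h_*=2K_1G(K_1)/C^2$. Since $0\le\xi<1/2$, the form $Q$ is positive definite.

A zonal mode contributes $-2\nu KQ_{\mathbf k}$ to $\dot Q$. For a wave, the linear terms are

$$
\begin{aligned}
K\dot\phi&=-[\nu K^2+C(1+\xi K)]\phi+C\psi,\\
\dot\psi&=-[\nu K+C(1-\xi)]\psi+(Ch-iSk_y)\phi,
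\end{aligned}
$$

and the contribution to $\dot Q/2$ is

$$
-[\nu K+C(1-\xi)]|\psi|^2-(h+h_*)[\nu K^2+C(1+\xi K)]|\phi|^2+\mathrm{Re}\{[C(2h+h_*)-iSk_y]\phi\psi^*\}.
$$

The product of the two damping brackets is $KG+C^2h$. The contribution is therefore nonpositive exactly when

$$
S^2\frac{k_y^2}{K}\le4[h(K)+h_*]G(K)-\frac{C^2h_*^2}{K}, \tag{4}
$$

and it is negative definite when the inequality is strict.

At $K=K_1$ the right side of Eq. (4) is $G[(1+K_1)^2+4K_1^2G/C^2]/K_1$. By Eq. (2) this equals $S_c^2k_{1y}^2/K_1$. The right side also increases with $K$, so Eq. (3) implies Eq. (4) for every wave when $|S|\le S_c$.

The gradient enters $\dot Q$ only through the term $S\Gamma$. For any constant $S_*\in[0,S_c]$ we thus obtain

$$
\frac{d}{dt}\Big[Q+\tfrac12(S-S_*)^2\Big]=-\mathcal D+\lambda(S-S_*)(S_0-S),\qquad \mathcal D\ge2\nu\sum_{k_y=0}KQ_{\mathbf k}, \tag{5}
$$

where the quadratic form $\mathcal D$ is positive definite if $S_*<S_c$.

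Taking $S_*=0$ shows that all solutions are bounded. If $P<P_c$, taking $S_*=S_0$ gives exponential decay. If $P>P_c$, we take $S_*=S_c$ and average in time, along any sequence of times on which the averages converge. Since $\langle\Gamma\rangle=\lambda(S_0-\langle S\rangle)$, this gives

$$
(\langle S\rangle-S_c)\langle\Gamma\rangle\ \ge\ \lambda\big\langle(S-\langle S\rangle)^2\big\rangle+2\nu\sum_{k_y=0}K\langle Q_{\mathbf k}\rangle. \tag{6}
$$

In particular $S_c\le\langle S\rangle\le S_0$, and we have proved the following.

**Result 1.** *Assume $D=\nu$, $K_1\ge1$ and Eq. (3). For all $C$ and $\lambda$, every solution is bounded. If $P<P_c$, every solution tends exponentially to the quiescent state. If $P>P_c$, every solution satisfies Eq. (6) and $0\le\langle\Gamma\rangle\le P-P_c$. The single-mode state attains the upper bound, and no solution with nonzero mean zonal energy does.*

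## III. Analytical methods

The proof of chaos uses four known results.

*Slow manifolds* [15]. A compact, normally attracting manifold of equilibria of a fast subsystem persists as an attracting, locally invariant manifold. It has any prescribed finite smoothness, also in the parameters, and it can be chosen to respect the phase symmetry.

*Covering relations* [16]. Consider two disjoint boxes, each the product of an interval and a ball. Suppose that a continuous map sends the two end faces of each box to opposite sides of both intervals, and sends the ball coordinates into the interior of the ball. Then every sequence of the two boxes is followed by an orbit, and every periodic sequence by a periodic orbit. We call this a horseshoe. It has positive topological entropy and survives small continuous perturbations.

*Homoclinic butterfly* [12,17]. Consider a saddle with one unstable eigenvalue $\Lambda$, whose leading stable eigenvalue $-\alpha$ is real and simple. Let a reflection symmetry reverse the unstable eigenvector $\mathbf e_u$ and fix the leading stable one, $\mathbf e_s$. Suppose that there is a homoclinic loop, behaving as $c\,e^{\Lambda t}\mathbf e_u$ for $t\to-\infty$ and as $Z_\infty e^{-\alpha t}\mathbf e_s$ for $t\to+\infty$, with $Z_\infty\neq0$. The loop and its mirror image form a butterfly. For nearby parameters the return map is

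$$
\bar u=\mathrm{sgn}(u)\big[u_0+A|u|^\iota+o(|u|^\iota)\big],\qquad \bar{\mathbf u}_\perp=\mathbf u_\perp^\pm+O(|u|^\iota),\qquad \iota=\alpha/\Lambda, \tag{7}
$$

where $u_0$ measures the splitting of the loops.

To find the separatrix value $A$, take the solution of the variational equation that behaves as $e^{-\alpha t}\mathbf e_s$ for $t\to-\infty$. Write its growing part for $t\to+\infty$ as $X_\infty e^{\Lambda t}\mathbf e_u$. Then $A\ne0$ exactly when $X_\infty\ne0$. For $\iota=1$, $|A|=|Z_\infty X_\infty/c|$, which is the factor by which the area spanned by this solution and the velocity changes along the loop.

*Shilnikov's criterion* (Theorem 2 of Ref. [12]). Suppose that $\iota=1$ and $0<|A|<2$, and that two parameters vary $u_0$ and $\iota$ independently. Then an adjoining open set of parameters has a Lorenz attractor in the sense of Ref. [18]. Its trapping region contains horseshoes of an iterate of the return map. The only equilibrium in that region is the saddle, and all periodic orbits in it are saddles.

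## IV. Nearly adiabatic triad

From now on $\nu$ and $D$ are arbitrary. Modes 1 and 2 are waves, $k_{1y}>0$, and $K_3<K_1<K_2$. In this section we put $C=\varepsilon^{-2}$ and let $\varepsilon\to0$.

### A. Slow manifold

We make the replacements

$$
\phi_j\to\frac{\phi_j}{\varepsilon V},\qquad n_j\to\frac{\chi_j\phi_j+\varepsilon r_j}{\varepsilon V},\qquad (S,P,\Gamma)\to\frac{(S,P,\Gamma)}{\varepsilon},
$$

and denote by a prime the derivative with respect to $t/\varepsilon$. We also define

$$
b_j=\chi_j+K_j,\quad c_j=\frac{b_m-b_l}{b_j},\quad \omega_j=\frac{Sk_{jy}}{b_j},\quad \theta_j=K_j\omega_j,\quad \delta=\sum_j\omega_j,\quad T_j=\phi_l^*\phi_m^*.
$$

Thus $c_1<0<c_2,c_3$, and $\delta$ is the frequency mismatch, which we assume to be nonzero. Equations (1) become, exactly,

$$
K_j\phi_j'=\chi_jr_j+(K_m-K_l)T_j-\varepsilon\nu K_j^2\phi_j, \tag{8}
$$

$$
b_j(\phi_j'+i\omega_j\phi_j-c_jT_j)=\varepsilon\big[-r_j'+\phi_l^*r_m^*-\phi_m^*r_l^*-K_j(\chi_jD+\nu K_j)\phi_j\big]-\varepsilon^2DK_jr_j, \tag{9}
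$$

$$
S'=\varepsilon(P-\lambda S-\Gamma),\qquad \Gamma=-\frac2{V^2}\sum_jk_{jy}\,\mathrm{Im}(\phi_j^*r_j). \tag{10}
$$

For a wave, eliminating $\phi_j'$ gives

$$
\varepsilon r_j'=-\frac{b_j}{K_j}(r_j+i\theta_j\phi_j-e_jT_j)+O(\varepsilon),\qquad e_j=\chi_m-\chi_l-c_j.
$$

There is therefore an attracting slow manifold on which $r_j=-i\theta_j\phi_j+e_jT_j+O(\varepsilon)$. Substituting this into Eq. (9), we find

$$
\begin{aligned}
\phi_j'={}&(-i\omega_j+\varepsilon\gamma_j)\phi_j+c_jT_j+\frac{\varepsilon}{b_j}\Big\{i[\theta_jc_j-e_j(\delta-\omega_j)]T_j\\
&-e_j(c_l|\phi_m|^2+c_m|\phi_l|^2)\phi_j+\phi_l^*r_m^*-\phi_m^*r_l^*\Big\}+O(\varepsilon^2),
\end{aligned}\tag{11}
$$

where $\gamma_j=K_j(\omega_j^2-D-\nu K_j)/b_j$ is the linear growth rate. In particular, $\omega_1^2=D+\nu K_1+O(\varepsilon^2)$ at $S=S_c$.

If mode 3 is zonal, its density $r_3$ remains an independent variable, and

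$$
\phi_3'=c_3T_3-\varepsilon\nu K_3\phi_3,\qquad r_3'=\phi_1^*r_2^*-\phi_2^*r_1^*-\varepsilon DK_3r_3. \tag{12}
$$

### B. Decay of the single-mode state

Let $a=|\phi_1|$, $x=\phi_2e^{i\arg\phi_1}$ and $y=\phi_3^*$. The remaining symmetry rotates $x$, $y$ and $r_3^*$ by a common angle, so we may use any rotating frame. The amplitude $a_*$ of the single-mode state can be prescribed through $P$. Linearizing about that state gives, up to $O(\varepsilon^2)$,

$$
\begin{aligned}
x'&=(-i\delta/2+\varepsilon g_2)x+(c_2+i\varepsilon s_2)a_*y,\\
y'&=(i\delta/2+\varepsilon g_3)y+(c_3-i\varepsilon s_3)a_*x.
\end{aligned}\tag{13}
$$

For a non-zonal triad the coefficients are read directly from Eq. (11):

$$
\begin{aligned}
g_2&=\gamma_2+a_*^2c_3(c_2+1)/b_2,& b_2s_2&=c_2(\theta_2+\delta-\omega_2)+\theta_1-\theta_3,\\
g_3&=\gamma_3+a_*^2c_2(c_3-1)/b_3,& b_3s_3&=c_3(\theta_3+\delta-\omega_3)+\theta_2-\theta_1.
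\end{aligned}\tag{14}
$$

For a zonal triad, the linearized equations at $\varepsilon=0$ give $r_3'=i(\theta_2-\theta_1)T_3+e_2a_*^2\phi_3$ and $T_3'=i\delta T_3+c_2a_*^2\phi_3$. They conserve the variable $R$ defined by

$$
r_3=\frac{i}{c_3}\Big(\theta_2-\theta_1-\frac{e_2\delta}{c_2}\Big)\phi_3+\frac{e_2}{c_2}T_3+R. \tag{15}
$$

Inserting Eq. (15) into Eq. (11) gives

$$
\begin{aligned}
g_2&=\gamma_2-\frac{a_*^2e_2}{b_2}\Big(c_3+\frac1{c_2}\Big),\qquad g_3=-\nu K_3,\qquad s_3=0,\\
b_2s_2&=\theta_2c_2-e_2\omega_1+\theta_1+\frac{1}{c_3}\Big(\theta_2-\theta_1-\frac{e_2\delta}{c_2}\Big).
\end{aligned}\tag{16}
$$

The variable $R$ adds $-\varepsilon\phi_1^*R^*/b_2$ to $\phi_2'$ and, by Eq. (8), $K_2$ times this amount to $r_2$. Its growth rate is then $\varepsilon g_R$, with

$$
g_R=-DK_3-\Big(K_2-\frac{e_2}{c_2}\Big)\frac{a_*^2}{b_2}=-DK_3-\frac{K_1-K_3}{b_1-b_3}a_*^2<0.
$$

We work near the decay threshold $a_*^2=\delta^2/(4c_2c_3)$. There, for $\varepsilon=0$, Eq. (13) has a double zero eigenvalue, while $R^*$ has the eigenvalue $i\delta/2\ne0$ in the same frame. The couplings between $R$ and $(x,y)$ are $O(\varepsilon)$. A near-identity linear transformation therefore removes them and changes Eq. (13) only by $O(\varepsilon^2)$.

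In both geometries, Eq. (13) is equivalent to $y''+[\varepsilon\eta+O(\varepsilon^2)]y'=My$, where $\eta=-(g_2+g_3)$ and

$$
M=c_2c_3a_*^2-\frac{\delta^2}4+i\varepsilon\Big[c_2c_3a_*^2\Big(\frac{s_2}{c_2}-\frac{s_3}{c_3}\Big)-\frac\delta2(g_2-g_3)\Big]+O(\varepsilon^2).
$$

At the decay threshold the square bracket equals $\delta H/4$, with

$$
H=\delta\Big(\frac{s_2}{c_2}-\frac{s_3}{c_3}\Big)-2(g_2-g_3). \tag{17}
$$

Suppose that $H$ has a simple zero as a function of one geometric parameter, as will be verified in Sec. V. Given $\mu>0$, we apply the implicit function theorem to the equations $\mathrm{Re}\,M=\varepsilon^2\mu$ and $\varepsilon^{-1}\mathrm{Im}\,M=0$. For every small $\varepsilon$, it provides values of that parameter and of $a_*$ for which $M=\varepsilon^2\mu$ exactly. We make this choice.

### C. Amplitude equations

At $\varepsilon=0$ the Manley–Rowe quantity $N=a^2-(c_1/c_3)|y|^2$ is conserved. Let $y_1$ be the linear part of $y'$. With all coefficients evaluated at the single-mode state, we put

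$$
(y,y_1)=\frac{(\varepsilon X,\varepsilon^2U)}{\sqrt{-2c_1c_2}},\qquad N=a_*^2-\frac{\varepsilon^2Z}{c_2c_3},\qquad S=S_c\Big(1+\frac{2\varepsilon^2Y}{\delta^2}\Big),\qquad R^*=\varepsilon^{3/2}\tilde R. \tag{18}
$$

The following estimates hold on bounded sets of the new variables. With $J=|y|^2/c_3$, Eq. (13) gives, up to $O(\varepsilon^3)$,

$$
|\phi_2|^2=c_2J,\qquad a^2=N+c_1J,\qquad \phi_j^*T_j=i\delta J/2. \tag{19}
$$

*Daughter modes.* By symmetry, the nonlinear terms in $x'$, $y'$ and $R'$ are $O(\varepsilon^3)$. Those that carry an explicit factor $\varepsilon$ are $O(\varepsilon^4)$, so the leading ones can be computed from the undamped triad. In a suitable frame that triad reads

$$
x'=-i\Delta x+c_2ay,\qquad y'=i\Delta y+c_3ax,\qquad \Delta=\frac{\delta(S)}2-\frac{c_1}{2a}\mathrm{Im}(x^*y).
$$

Since $a'$ and $\Delta'$ are $O(\varepsilon^3)$, we have $y''=(c_2c_3a^2-\Delta^2)y+O(\varepsilon^4)$. By Eq. (19),

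$$
c_2c_3a^2-\Delta^2=c_2c_3N-\tfrac14\delta(S)^2+2c_1c_2|y|^2+O(\varepsilon^3).
$$

The nonlinear correction to $M$ is thus $-\varepsilon^2(Z+Y+|X|^2)$.

*Pump.* By Eqs. (15) and (19), the daughters have $r_j=-i\Theta_j\phi_j$ at leading order. Here $\Theta_j=\theta_j-e_j\delta/(2c_j)$ for a wave, and $\Theta_3=(\theta_1-\Theta_2)/c_3$ for a zonal mode. At the same order $T_1'=-i\omega_1T_1$. By Eqs. (9) and (13), the coefficients of $\varepsilon$ in $(a^2)'$ and in $(|y|^2)'$ are, respectively,

$$
2\gamma_1a^2-\frac{\delta J}{b_1}(\theta_1c_1+e_1\omega_1+\Theta_3-\Theta_2)\qquad\text{and}\qquad(2g_3c_3-\delta s_3)J.
$$

The full expression for $N'$ is phase invariant and vanishes at the single-mode state, so the higher corrections contribute $O(\varepsilon^4)$. The terms containing $R$ contribute $O(\varepsilon^{7/2})$. Hence $N'=2\varepsilon(\gamma_1a_*^2+c_1\beta J)+O(\varepsilon^{7/2})$, where

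$$
\beta=-g_3+\frac{\delta s_3}{2c_3}-\frac{\delta}{2b_1c_1}(\theta_1c_1+e_1\omega_1+\Theta_3-\Theta_2), \tag{20}
$$

and where $\gamma_1$ stands for $2d(S-S_c)/S_c$, with $d=K_1\omega_1^2/b_1$.

*Gradient.* Equations (10) and (19) give, at leading order,

$$
\Gamma=\frac2{V^2}\Big[k_{1y}\theta_1N+J\sum_jk_{jy}\big(\theta_jc_j-e_j\delta/2\big)\Big],
$$

in which $\theta_1$ is proportional to $S$. We define

$$
f=\frac{2k_{1y}^2K_1a_*^2}{b_1V^2},\qquad \tau=\frac{\sum_jk_{jy}(\theta_jc_j-e_j\delta/2)}{2c_1k_{1y}\theta_1}. \tag{21}
$$

The constant $f$ is the limiting value of $\Gamma/S$ in the single-mode state.

Collecting the three parts and returning to the time $t$, we obtain

$$
\begin{aligned}
\dot X&=U,& \dot U&=-\eta U+(\mu-Z-Y-|X|^2)X,\\
\dot Z&=\beta|X|^2-2dY,& \dot Y&=-(\lambda+f)Y+2f(Z+\tau|X|^2).
\end{aligned}\tag{22}
$$

In the zonal case there is also the equation $d\tilde R/dt=[i\delta/(2\varepsilon)+g_R]\tilde R$. The omitted terms are Taylor remainders of smooth functions. Together with their first derivatives, they are $O(\sqrt\varepsilon)$ on bounded sets. All coefficients in Eq. (22) are real.

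## V. Zonal and non-zonal triads

We now solve $H=0$ and evaluate the coefficients for a long-wavelength third mode, $|\mathbf k_3|=q\ll1$. The limit $\varepsilon\to0$ is always taken at fixed $q$. We write $K$, $b$ and $\omega$ for the values of $K_1$, $b_1$ and $\omega_1$ at $q=0$, so that $\omega^2=D+\nu K$. We also write $v=K_2-K_1$ and $B=\beta/\eta$.

### A. Zonal triad

Take

$$
\mathbf k_1=\big((\rho-1)q/2,\;k_y\big),\qquad \mathbf k_3=(q,0), \tag{23}
$$

with $\rho>0$ as the geometric parameter. Then $v=\rho q^2$, $c_3=\rho$ and $V=qk_y$. Up to $O(q^2)$, we have $c_2=-c_1=1$, $e_1=e_2=0$, $\Theta_2=-K\omega$, $\Theta_3=2K\omega/\rho$ and $s_2=-2K\omega/(\rho b)$. Up to $O(q^4)$,

$$
\delta=\frac{\omega\rho q^2}{b},\qquad g_2=-\frac{K(2\omega^2+\nu b)}{b^2}\rho q^2.
$$

Equation (17) becomes

$$
\frac{H}{2q^2}=\frac{K(2\omega^2+\nu b)}{b^2}\rho-\nu(1+\Xi)+O(q^2),\qquad \Xi=\frac{K(D+\nu K)}{\nu(1+K)^2}. \tag{24}
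$$

It has a simple positive zero for small $q$. For $D=\nu$ and $k_y=1.125$ this zero tends to $\rho\approx0.93$, whereas the triad of Ref. [9] has $\rho=1$.

At the zero, $\eta=\nu(2+\Xi)q^2+O(q^4)$, and Eq. (20) gives $\beta=\nu(1+\Xi)q^2+O(q^4)$. Therefore

$$
B\to B_0=\frac{1+\Xi}{2+\Xi}>\frac12. \tag{25}
$$

Moreover, $a_*^2$ is of exact order $q^4$, $f$ is of exact order $q^2$, and $\tau=O(q^2)$.

### B. Non-zonal triad

Take

$$
\mathbf k_1=(k_x,k_y),\qquad \mathbf k_3=q(\cos\vartheta,\sin\vartheta), \tag{26}
$$

with $k_x,k_y>0$ fixed and the tilt $\vartheta$ as the geometric parameter. The identity $\sum b_j\omega_j=0$ gives $b_2\delta=v\omega_1+(b_2-b_3)\omega_3$.

Where $v/q$ is positive and bounded away from zero, Eq. (14) gives $s_3/c_3=[-2K\omega+O(q)]/v$, $s_2/c_2=O(1)$ and $g_2,g_3=O(q)$. Hence $H$ is smooth at $q=0$, and

$$
H=\frac{2K\omega\delta}{v}+O(q)=\frac{2K\omega^2}{b}\Big[1+\frac{Kb\sin\vartheta}{2k_y(k_x\cos\vartheta+k_y\sin\vartheta)}\Big]+O(q).
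$$

It has a simple zero at $\vartheta=\vartheta_0+O(q)$, where

$$
\tan\vartheta_0=-\frac{2k_xk_y}{Kb+2k_y^2},\qquad -\frac\pi2<\vartheta_0<0.
$$

There $v/q$ and $V/q$ have positive limits. The tilt can be made as small as desired by taking $k_x$ small.

At this zero $\delta=O(q^2)$, so $\omega_3=-v\omega/K+O(q^2)$. It follows that

$$
g_2=-\frac{2\omega^2+\nu K}{b}\,v+O(q^2),\qquad g_3=O(q^2).
$$

The equation $H=0$ then gives $\delta=[1+O(q)]\,vg_2/(K\omega)$, which is nonzero. It also turns Eq. (20) into $\beta=-g_2+O(q^2)$. Therefore

$$
B\to B_0=1. \tag{27}
$$

Here $a_*^2$ is of exact order $q^3$ and $f$ is of exact order $q$. The contributions of modes 1 and 2 to $\tau$ cancel at $q=0$, so $\tau=O(q)$.

The two geometries can now be treated together by setting $p=\sqrt v$. In both, $\eta$, $\beta$ and $f$ are positive and of exact order $p^2$, $\tau=O(p^2)$, and $d$ has a positive limit. In both, modes 2 and 3 are linearly damped at $S=S_c$.

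## VI. Route to chaos

### A. Homoclinic loops

We first take $X$ and $U$ real in Eq. (22). Given $0<\alpha_1<\alpha_2$, we choose the free parameters $\mu$ and $\lambda$ as

$$
\mu=\frac{4fd}{\alpha_1\alpha_2},\qquad \lambda=(\alpha_1+\alpha_2)\sqrt\mu-f.
$$

For small $p$, $\lambda$ is positive and of order $p$. We measure time, $X$ and $Z$ in units of $\mu^{-1/2}$, $\mu^{1/2}$ and $\mu$, and set $W=2dY/\mu^{3/2}$. Then

$$
\begin{aligned}
\ddot X+\ell\dot X&=(1-Z-\sigma W-X^2)X,\\
\dot Z&=\ell BX^2-W,\\
\dot W&=-(\alpha_1+\alpha_2)W+\alpha_1\alpha_2(Z+\tau X^2),
\end{aligned}\tag{28}
$$

where $\ell=\eta/\sqrt\mu$ and $\sigma=\sqrt\mu/(2d)$ are of exact order $p$.

The origin is the single-mode state. Its eigenvalues are $\Lambda=1+O(p)$, $-\Lambda-\ell$, $-\alpha_1$ and $-\alpha_2$. When $\alpha_1\le\Lambda$, the leading stable eigenvalue is $-\alpha_1$, and the reflection $X\to-X$ acts as required in Sec. III.

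Put $(Z,W)=\ell B(z,w)$, and note that $\tau/\ell=O(p)$. At $p=0$ there are two homoclinic loops, $X=\pm X_0$ with $X_0=\sqrt2\,\mathrm{sech}\,t$. Along them,

$$
\dot z=X_0^2-w,\qquad \ddot w+(\alpha_1+\alpha_2)\dot w+\alpha_1\alpha_2w=\alpha_1\alpha_2X_0^2. \tag{29}
$$

The energy $\dot X^2/2-X^2/2+X^4/4$ changes at the rate $-\ell[\dot X^2+B(z+\sigma w)X\dot X]$. By Melnikov's formula, the splitting of the loops is $-\ell[\mathcal M+O(p)]$, smoothly in $\alpha_1$ and $\alpha_2$, with

$$
\mathcal M=\int\dot X_0^2\,dt-\frac{B_0}2\int X_0^2(X_0^2-w)\,dt.
$$

We have $\int\dot X_0^2\,dt=4/3$ and $\int X_0^2(t')X_0^2(t'-t)\,dt'=\tfrac{16}3\Phi(t)$, where

$$
\Phi(t)=\frac{3(t\cosh t-\sinh t)}{\sinh^3t}=\frac32\frac{d^2}{dt^2}(t\coth t).
$$

Solving Eq. (29) by two successive convolutions gives

$$
\mathcal M=\tfrac43[1-2B_0(1-F)],\qquad F(\alpha_1,\alpha_2)=\int_0^\infty\!\!\int_0^\infty e^{-t_1-t_2}\,\Phi\Big(\frac{t_1}{\alpha_1}+\frac{t_2}{\alpha_2}\Big)dt_1dt_2.
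$$

The loops therefore persist near the curve

$$
F(\alpha_1,\alpha_2)=F_0\equiv1-\frac1{2B_0}=
\begin{cases}\Xi/(2+2\Xi),&\text{zonal},\\[2pt] 1/2,&\text{non-zonal}.\end{cases} \tag{30}
$$

The function $\Phi$ is the autocorrelation of an even, strictly unimodal function, so it decreases strictly from 1 to 0 on $t>0$. Both partial derivatives of $F$ are therefore positive, and $F\to0$ as $\alpha_1\to0$.

From $t\coth t=t+2\sum_{n\ge1}te^{-2nt}$, the Laplace transform of $\Phi$ is

$$
\hat\Phi(\alpha)=\frac32\Big[1-\alpha+2\alpha^2\sum_{n\ge1}\frac1{(\alpha+2n)^2}\Big].
$$

This gives

$$
\begin{aligned}
F(1,\infty)&=\hat\Phi(1)=\tfrac38\pi^2-3=0.7011\ldots,\\
F(1,1)&=-\frac{d\hat\Phi}{d\alpha}(1)=\tfrac34\,[2+7\zeta(3)-\pi^2]=0.4085\ldots
\end{aligned}\tag{31}
$$

Two kinds of loop follow.

1. Since $0<F_0\le1/2$, we can always fix $\alpha_2>1$ with $F(1,\alpha_2)>1/2$. Equation (30) then has a simple root $\alpha_1\in(0,1)$. For small $p$ this gives loops with $\iota<1$, which split as $\alpha_1$ varies.

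2. If $F_0>F(1,1)$, Eq. (30) has a solution with $\alpha_1=1$ and $\alpha_2>1$. This is the case for the non-zonal triad. It is also the case for the zonal triad when $\Xi\ge5$, because then $F_0\ge5/12$. Since $\partial F/\partial\alpha_2>0$, the implicit function theorem gives loops with $\iota=1$ for small $p$, and $(\alpha_1,\alpha_2)$ vary $\iota$ and $u_0$ independently.

### B. Separatrix value

Let $I=\int X_0^2e^{\alpha_1t}dt$, which is finite and positive. The response of $z$ to $X_0^2$ in Eq. (29) has the kernel $(\alpha_2e^{-\alpha_1t}-\alpha_1e^{-\alpha_2t})/(\alpha_2-\alpha_1)$. With $\mathbf e_s$ normalized to have unit $Z$ component,

$$
Z_\infty=\ell B\Big[\frac{\alpha_2I}{\alpha_2-\alpha_1}+o(1)\Big]\ne0,
$$

where $o(1)$ refers to $p\to0$. The loops thus return along the leading direction.

At $p=0$, the variational solution of Eq. (28) described in Sec. III has $Z$ component $e^{-\alpha_1t}$. Its $X$ component obeys $\ddot X_1-(1-3X_0^2)X_1=-X_0e^{-\alpha_1t}$, so that

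$$
\frac{d}{dt}(\dot X_0\dot X_1-\ddot X_0X_1)=-X_0\dot X_0e^{-\alpha_1t}.
$$

Since $X_0\sim c\,e^{-|t|}$ with $c=2\sqrt2$, the expression in parentheses tends to $0$ at $-\infty$ and to $-2cX_\infty$ at $+\infty$. Integration gives $X_\infty=\alpha_1I/(4c)\ne0$. This coefficient is continuous in $p$, because the variational equation approaches its constant limits exponentially, uniformly in $p$.

Hence $A\ne0$ for both kinds of loop. For the second kind $I=2\pi$, and

$$
|A|=\frac{\pi^2\alpha_2}{8(\alpha_2-1)}\,\ell B\,[1+o(1)]. \tag{32}
$$

This lies in $(0,2)$ for small $p$. By Shilnikov's criterion, Eq. (28) then has a Lorenz attractor for an open set of $(\alpha_1,\alpha_2)$.

For the first kind, take $u_0$ small with $Au_0<0$, and consider the two strips $|u_0|^{2/\iota}\le|u|\le|u_0|/2$. By Eq. (7), the inner face of each strip is mapped to $\pm u_0[1+o(1)]$. The outer face is mapped to the opposite side, at a distance of order $|u_0|^\iota\gg|u_0|$. The transverse coordinates land near $\mathbf u_\perp^\pm$. The strips therefore form a horseshoe.

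### C. Return to the full triad

We now fix $q$, $\alpha_1$ and $\alpha_2$, and restore the variables that were set aside. In the complex system (22), the quantity $L=\mathrm{Im}(X^*U)$ obeys $\dot L=-\eta L$. The set $L=0$ consists of the phase rotations of real solutions.

*Horseshoes.* On the orbit segments that define a horseshoe, $(X,U)$ stays away from zero. Near them we fix the phase by requiring $X^2+U^2$ to be real and positive. The variables $(\mathrm{Re}\,X,\mathrm{Re}\,U,Z,Y,L)$ are then coordinates on a double cover of the phase-invariant space.

We thicken the boxes by a short interval of $L$ and, in the zonal case, by the disc $|\tilde R|\le1$. The return map contracts both $L$ and $|\tilde R|$, so the covering conditions still hold. The fast rotation of $\tilde R$ does not affect $|\tilde R|$, and all other corrections are $O(\sqrt\varepsilon)$. The conditions therefore hold on the slow manifold for small $\varepsilon$. The return times are bounded and a finite cover preserves entropy, so Eq. (1) has positive topological entropy.

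*Trapping.* In the Lorenz case, let $\mathcal A$ be the set of all phase rotations of the maximal attractor in the real trapping region. Take a small closed neighborhood of $\mathcal A$. After some time $t_0$, its part with $L=0$ is mapped into the interior of the neighborhood. By continuity and the decay of $L$, its part with $|L|\le L_0$ is mapped into its own interior when $L_0$ is small.

This property survives the addition of the disc $|\tilde R|\le1$ and of the $O(\sqrt\varepsilon)$ terms. The forward images of this set form a forward-invariant neighborhood of $\mathcal A$. Since the slow manifold is attracting, we obtain a forward-invariant region with nonempty interior in the full 13-dimensional space.

*Short cycles.* Fix $T_{\max}$. Suppose that, along a sequence $\varepsilon\to0$, this region contains stable equilibria or stable periodic orbits of period at most $T_{\max}$. By repeating the orbits we may take their periods in $[T_{\max}/2,T_{\max}]$. A subsequence converges to an equilibrium or a periodic orbit of Eq. (22).

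The limit has $L=0$ and lies in $\mathcal A$, so it has a multiplier of modulus greater than one. Along a further subsequence, the linearized period maps converge to a block-diagonal matrix whose blocks are the limiting period map and, in the zonal case, a contraction of $\tilde R$. The orbits are then unstable for small $\varepsilon$, which is a contradiction.

All these arguments tolerate a further perturbation of size $\sqrt\varepsilon$ in the $C^1$ norm, so they hold on open sets of parameters. Finally, $(P-P_c)/P_c$ tends to $f/\lambda=O(p)$, and Eq. (18) gives $S/S_c=1+O(1/C)$. We have proved the following.

**Result 2.** *Fix $\nu,D,k_y>0$. Consider either the zonal triads (23), or the non-zonal triads (26) with any fixed $k_x>0$. For every sufficiently small $q$ there is $\lambda>0$ such that, for all sufficiently large $C$, the source $P$ and the geometric parameter can be chosen with the following properties.*

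*(a) The system (1) has a horseshoe. It therefore has positive topological entropy and infinitely many periodic orbits.*

*(b) On the horseshoe, $S(t)$ is always below the linear thresholds of modes 2 and 3. The excess drive $(P-P_c)/P_c$ is $O(q)$ for the zonal triad and $O(\sqrt q)$ for the non-zonal one.*

*(c) Suppose that the triad is non-zonal, or that it is zonal and*

$$
k_y^2(D+\nu k_y^2)\ge5\nu(1+k_y^2)^2. \tag{33}
$$

*Then the horseshoe can be taken inside a forward-invariant region with nonempty interior, throughout which (b) holds. In the variables $(X,U,Z,Y)$, this region lies in any prescribed neighborhood of the Lorenz attracting set $\mathcal A$. It contains no stable equilibrium and no stable periodic orbit of period below any prescribed $T_{\max}$. The required size of $C$ depends on the neighborhood and on $T_{\max}$.*

*These properties persist under small changes of all parameters, with $k_{3y}=0$ retained in the zonal case.*

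For the wave number $k_y=1.125$ used in Ref. [9], Eq. (33) holds whenever $D\ge20\nu$.

## VII. Conclusions

We have proved that the Hasegawa–Wakatani triad with a self-consistent gradient has chaotic dynamics for both zonal and non-zonal geometries. Only one mode is ever linearly driven in these states. The linear drive of the long-wavelength mode, and the competition between driven modes, are therefore not necessary for chaos. The mechanism here is the repeated decay of one drift wave, combined with the delayed response of the gradient.

The geometry enters through the ratio $B$ between the depletion rate of the pump and the damping of the daughter modes. In the limit considered, homoclinic loops exist when $B_0>1/2$. Zonal triads satisfy this condition by Eq. (25). For $D=\nu$ they have $B_0<2/3$, whereas the tilted triads reach $B_0=1$, which is enough for Shilnikov's criterion. In this restricted sense the zonal triad is less prone to chaos, and the difference disappears when the viscosity is weak. What holds at every drive, under the assumptions of Result 1, is a restriction on transport: zonal modes cannot lower the threshold, and their sustained excitation always reduces the flux below $P-P_c$.

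Result 2 has a limited scope. Its parameter sets are open but narrow, and they lie at large $C$ and small $q$, so it does not contradict the period maps of Ref. [9]. It does not cover a fixed gradient. For zonal triads with $D=\nu$ we have proved a horseshoe, which may appear only as a chaotic transient. In part (c), stable orbits of very long period are not excluded. Whether these chaotic sets survive in larger networks, where Result 1 continues to hold, remains open.

## References

1. W. Horton, Rev. Mod. Phys. **71**, 735 (1999).
2. P. H. Diamond, S.-I. Itoh, K. Itoh, and T. S. Hahm, Plasma Phys. Control. Fusion **47**, R35 (2005).
3. A. Hasegawa and M. Wakatani, Phys. Rev. Lett. **50**, 682 (1983).
4. R. Numata, R. Ball, and R. L. Dewar, Phys. Plasmas **14**, 102312 (2007).
5. J.-M. Wersinger, J. M. Finn, and E. Ott, Phys. Fluids **23**, 1142 (1980).
6. P. Terry and W. Horton, Phys. Fluids **25**, 491 (1982).
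7. Ö. D. Gürcan *et al.*, arXiv:2202.09593 (2022).
8. P. L. Guillon and Ö. D. Gürcan, arXiv:2410.01406 (2024); P. L. Guillon, R. Angles, Y. Sarazin, and Ö. D. Gürcan, arXiv:2603.22995 (2026); A. Shaa, K. Lim, C. Guet, and X. Garbet, arXiv:2611.22251 (2026).
9. P. Haerter, R. L. Viana, and I. L. Caldas, "Three-wave forced Hasegawa–Wakatani model: Reducing chaos with zonal flows," arXiv:2610.38792 (2026).
10. A. C. Fowler, J. D. Gibbon, and M. J. McGuinness, Physica D **4**, 139 (1982); J. D. Gibbon and M. J. McGuinness, Physica D **5**, 108 (1982).
11. M. Clerc, P. Coullet, and E. Tirapegui, Phys. Rev. Lett. **83**, 3820 (1999); Int. J. Bifurcation Chaos **11**, 591 (2001).
12. I. I. Ovsyannikov and D. V. Turaev, Nonlinearity **30**, 115 (2017), arXiv:1508.07565.
13. C. Robinson, Nonlinearity **2**, 495 (1989).
14. D. D. Joseph, *Stability of Fluid Motions* (Springer, Berlin, 1976); C. R. Doering and P. Constantin, Phys. Rev. Lett. **69**, 1648 (1992).
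15. N. Fenichel, J. Differ. Equ. **31**, 53 (1979).
16. P. Zgliczyński and M. Gidea, J. Differ. Equ. **202**, 32 (2004).
17. L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev, and L. O. Chua, *Methods of Qualitative Theory in Nonlinear Dynamics*, Part II (World Scientific, Singapore, 2001), Chap. 13; M. J. Capiński, D. Turaev, and P. Zgliczyński, arXiv:1711.10404 (2017).
18. V. S. Afraimovich, V. V. Bykov, and L. P. Shilnikov, Trudy Moskov. Mat. Obshch. **44**, 150 (1982).
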